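\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\nn}{\nonumber}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\og}{\overline{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A fermionic exchange relation and generalizations of\\
symplectic Schur functions and Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

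\begin{abstract}
Motegi, Sakai and Watanabe expressed the wavefunctions and the dual
wavefunctions of inhomogeneous type $C$ and type $B$ ice through generalized
symplectic Schur functions and generalized Bump-Friedberg-Hoffstein Whittaker
functions. We give a short proof of all four formulas, with all parameters
arbitrary. The double-row $B$-operator commutes, up to a scalar, with an explicit
linear combination of fermion creation operators. Reading this relation in its two
directions gives the two type $C$ formulas. The type $B$ formulas follow by
specializing the boundary parameters. The proof needs no Yang-Baxter equation,
reflection equation or interpolation. The domain wall boundary partition functions
and the dual Cauchy formulas are recovered as corollaries.
\end{abstract}

\section{Introduction}

Many families of symmetric functions arise as partition functions of integrable
lattice models. For the free-fermionic six-vertex model, the basic example is due
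to Brubaker-Bump-Friedberg \cite{BBF}: the wavefunction is a Schur function times
a deformed Weyl denominator, which is Tokuyama's formula \cite{To}.
Bump-McNamara-Nakasuji \cite{BMN} attached parameters to the columns of the
lattice and obtained factorial Schur functions.

A reflecting boundary leads to the other classical types. Ivanov \cite{Iv} proved
by the Yang-Baxter equation that type $C$ ice gives symplectic Schur functions,
and Motegi \cite{Mo} treated the dual and factorial versions. Hamel-King
\cite{HK1,HK2} obtained identities of this kind by tableaux and lattice paths. For
a second choice of boundary weights, type $B$ ice, Brubaker-Bump-Chinta-Gunnells
\cite{BBCG} conjectured that the wavefunctions give the Whittaker functions of
Bump-Friedberg-Hoffstein \cite{BFH}.

Motegi-Sakai-Watanabe \cite[Theorems 4.7 and 6.6]{MSW} proved this conjecture, and
more generally evaluated the wavefunctions and their duals for both models with
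two parameters in every column. They use the Izergin-Korepin technique
\cite{Ko,Iz}. Symmetry under the Weyl group is derived from the Yang-Baxter,
reflection, caduceus and fish relations. It is combined with a degree bound, two
recursions and an initial condition to characterize the wavefunction, and the
proposed answer is then checked against this list. There is one such list for each
of the four formulas.

In this paper we derive the four formulas from a single operator identity,
\begin{equation}
\bigl(z+z^{-1}-w-w^{-1}\bigr)\,\cB(z)\Psi(w)
=z^{-1}(1+tzw)(1+tzw^{-1})\,\Psi(w)\cB(z). \label{intro}
\end{equation}
Here $\cB(z)$ is the double-row $B$-operator of type $C$ ice, and $\Psi(w)$ is a
linear combination of anticommuting creation operators. On the empty state
$\cB(z)$ acts as a multiple of $\Psi(z)$, and on the dual of the filled state it
acts as a multiple of $\Psi(-tz)$. So \eqref{intro} turns a product of
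$B$-operators into a product of $\Psi$'s, whose matrix elements are determinants.
The scalar on the left of \eqref{intro} produces the Weyl denominator, and the one
on the right produces its deformation. The proof of \eqref{intro} comes down to
multiplying $2\times2$ triangular block matrices. Type $B$ ice needs no further
work, because its $K$-matrix is a scalar multiple of the type $C$ $K$-matrix of
\cite{MSW} at $\alpha_0=\sqrt{-t}$, $\gamma_0=0$.

Commuting fermion fields through transfer matrices is a well-known idea.
Brubaker-Schultz \cite{BS} used it to reprove Tokuyama's formula, and also
discussed types $B$ and $C$, for weights without column parameters; see also Hardt
\cite{Ha}. Inhomogeneous fermionic operators for the model without reflecting
boundary were constructed by Aggarwal-Borodin-Petrov-Wheeler \cite{ABPW} and
Bump-Hardt-Scrimshaw \cite{BHS}. Our field $\psi(w)$ is a finite-chain version of
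the field in \cite{BHS}, and Lemma \ref{single} is the corresponding version of
its commutation with a half vertex operator. We describe a row by two spectral
parameters as in \cite{BBF,ABPW} and Naprienko \cite{Na}. What we have not found
in the literature is the double-row relation \eqref{intro}, its use for both the
wavefunctions and their duals, and the reduction of type $B$ to type $C$. No
result from the papers above is used in the proofs.

Sections 2 and 3 set up the model and the wavefunctions. Section 4 proves
\eqref{intro} and the type $C$ formulas. Section 5, which is not needed for the
main theorems, deduces the dual Cauchy formula. Section 6 treats type $B$, and
section 7 concludes.

\section{The free-fermionic six-vertex model}

We use the weights of \cite{MSW}. The spectral parameters and $t$, $\alpha_j$,
$\gamma_j$ $(0\le j\le M)$ are indeterminates, and all identities are identities
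of rational functions. Put
\[
\beta_j=1-\alpha_j\gamma_j,\qquad a_j(w)=1-\gamma_jw,\qquad
b_j(w)=\alpha_j+\beta_jw,\qquad P(w)=\prod_{j=1}^Ma_j(w).
\]
The auxiliary space $W$ and the quantum spaces $V_1,\dots,V_M$ are two-dimensional,
with basis $|0\ket$ (hole) and $|1\ket$ (particle). In the basis
$|00\ket,|01\ket,|10\ket,|11\ket$ of $W\otimes V_j$, the type $\Gamma$ and type
$\Delta$ $L$-operators are
\begin{align*}
L_j(z)&=\begin{pmatrix}
1-\gamma_jz&0&0&0\\
0&t+\gamma_jz&1&0\\
0&(t+1)z&\alpha_j+\beta_jz&0\\
0&0&0&-t\alpha_j+\beta_jz
\end{pmatrix},\\
\widetilde L_j(z)&=\begin{pmatrix}
\alpha_j+\beta_jz&0&0&0\\
0&t\beta_jz-\alpha_j&1&0\\
0&(t+1)z&1-\gamma_jz&0\\
0&0&0&1+t\gamma_jz
\end{pmatrix}.
\end{align*}
For an operator $X$ on a space $W\otimes U$, let $X^{ik}$ be the block
$\bra i|X|k\ket$ taken in $W$. From the monodromy matrices
$T=L_M(z^{-1})\cdots L_1(z^{-1})$ and
$\widetilde T=\widetilde L_1(z)\cdots\widetilde L_M(z)$ we take the four operators
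\[
A=T^{00},\qquad B=T^{01},\qquad \tA=\widetilde T^{11},\qquad \tB=\widetilde T^{01}
\]
on $V_1\otimes\cdots\otimes V_M$.

The two kinds of rows obey the same recursion. Let a prime denote the same object
built on the sites $2,\dots,M$. With $L=L_1(z^{-1})$ and
$\widetilde L=\widetilde L_1(z)$, we have
\begin{alignat*}{2}
A&=L^{00}\otimes A'+L^{10}\otimes B',&\qquad
B&=L^{01}\otimes A'+L^{11}\otimes B',\\
\tA&=\widetilde L^{11}\otimes\tA'+\widetilde L^{10}\otimes\tB',&\qquad
\tB&=\widetilde L^{01}\otimes\tA'+\widetilde L^{00}\otimes\tB'.
\end{alignat*}
Write operators as $2\times2$ block matrices with respect to $V_1$. For parameters
$(v,r,p)$, define $\sA=1$, $\sB=0$ when $M=0$, and
\begin{equation}
\sA=\begin{pmatrix}a_1(v)\sA'&p(v-r)\sB'\\0&p\,a_1(r)\sA'\end{pmatrix},\qquad
\sB=\begin{pmatrix}b_1(v)\sB'&0\\ \sA'&-p\,b_1(r)\sB'\end{pmatrix}.
\label{row}
\end{equation}
Throughout we set $y=-tz$. Comparing entries gives
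\begin{equation}
(\sA,\sB)=\begin{cases}
(A,B)&\text{for }(v,r,p)=(z^{-1},y^{-1},t),\\
(\tA,\tB)&\text{for }(v,r,p)=(z,y,1).
\end{cases}\label{special}
\end{equation}

\section{Type I and type II wavefunctions under reflecting boundary}

As in \cite{MSW}, type I refers to type $C$ ice and type II to type $B$ ice. The
$K$-matrices are
\[
K^{\rm I}=\mathrm{diag}\bigl(t\beta_0z-\alpha_0,\ \beta_0z^{-1}+\alpha_0\bigr),
\qquad
K^{\rm II}=\mathrm{diag}\bigl(-\sqrt{-t}\,z^{1/2},\ z^{-1/2}\bigr).
\]
A $K$-matrix $\mathrm{diag}(K_0,K_1)$ defines the double-row $B$-operator
\begin{equation}
\cB(z)=K_0\,\tB A+K_1\,\tA B. \label{double}
\end{equation}
Let $|0^M\ket$ be the empty state and $|1^M\ket$ the filled state. For
$x=(x_1,\dots,x_N)$ with $1\le x_1<\dots<x_N\le M$, let $|x\ket$ be the basis
vector with particles exactly at $x_1,\dots,x_N$, and $|\overline{x}\ket$ the one
with holes exactly at these sites. Bras denote the dual basis. The wavefunctions
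and the dual wavefunctions are
\begin{align*}
\Phi_{M,N}(z_1,\dots,z_N|x)&=\bra x|\cB(z_1)\cdots\cB(z_N)|0^M\ket,\\
\overline\Phi_{M,N}(z_1,\dots,z_N|x)&=\bra1^M|\cB(z_1)\cdots\cB(z_N)|\overline x\ket,
\end{align*}
with a superscript I or II according to the $K$-matrix. In both cases we associate
with $x$ the Young diagram $\lambda$ given by
\begin{equation}
\lambda_j=x_{N-j+1}-N+j-1\qquad(j=1,\dots,N). \label{lambda}
\end{equation}

\section{Type I wavefunctions and generalized symplectic Schur functions}

In this section and the next, the $K$-matrix is $K^{\rm I}$, so that
$K_0=-b_0(y)$ and $K_1=b_0(z^{-1})$. Comparing the coefficients of $\alpha_0$ and
$\beta_0$ shows that, for every $w$,
\begin{equation}
(z-w)K_0+z(1-yw)K_1=(1+tz^2)\,w\,b_0(w^{-1}). \label{boundary}
\end{equation}
This identity takes the place of the reflection equation.

\subsection{Exchange relations}

Let $\sigma^-=|1\ket\bra0|$ and $\sigma^3=\mathrm{diag}(1,-1)$. The Jordan-Wigner
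operators $\psi_m=\sigma^3_1\cdots\sigma^3_{m-1}\sigma^-_m$ satisfy
$\psi_m\psi_n=-\psi_n\psi_m$ for all $m,n$. Define
\[
\psi(w)=\sum_{m=1}^M\Bigl(\prod_{j=1}^{m-1}b_j(w)\prod_{j=m+1}^Ma_j(w)\Bigr)\psi_m .
\]
In block form with respect to $V_1$,
\begin{equation}
\psi(w)=\begin{pmatrix}b_1(w)\psi'(w)&0\\P'(w)&-b_1(w)\psi'(w)\end{pmatrix},
\qquad P(w)=a_1(w)P'(w). \label{field}
\end{equation}
Comparing the first columns of \eqref{row} and \eqref{field}, and then their second
rows, we get by induction on $M$
\begin{equation}
\begin{aligned}
\sA|0^M\ket&=P(v)|0^M\ket,&\qquad \sB|0^M\ket&=\psi(v)|0^M\ket,\\
\bra1^M|\sA&=p^MP(r)\bra1^M|,&\qquad \bra1^M|\sB&=p^{M-1}\bra1^M|\psi(r).
\end{aligned}\label{vacuum}
\end{equation}

\begin{lemma}\label{single}
The following two operators vanish:
\begin{align*}
E&=(v-w)\,\sA\psi(w)-p(r-w)\,\psi(w)\sA-p(v-r)P(w)\,\sB,\\
F&=(v-w)\,\sB\psi(w)+p(r-w)\,\psi(w)\sB.
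\end{align*}
\end{lemma}

\begin{proof}
We use induction on $M$. For $M=0$ we have $\sB=\psi(w)=0$, so $E=F=0$. For
$M\ge1$, write $a=a_1$, $b=b_1$ and $P'=P'(w)$. Multiplying the matrices
\eqref{row} and \eqref{field} gives the blocks
\begin{align*}
E_{00}&=a(v)b(w)E'-p(v-r)\bigl\{a(w)b(v)-a(v)b(w)-(v-w)\bigr\}P'\sB',\\
E_{11}&=-p\,a(r)b(w)E'+p^2(v-r)\bigl\{a(w)b(r)-a(r)b(w)-(r-w)\bigr\}P'\sB',\\
E_{10}&=p\bigl\{(v-w)a(r)-(r-w)a(v)-(v-r)a(w)\bigr\}P'\sA',\\
F_{10}&=b(w)E'-p\bigl\{(v-w)b(r)-(r-w)b(v)-(v-r)b(w)\bigr\}P'\sB',
\end{align*}
and
\[
E_{01}=-p(v-r)b(w)F',\quad F_{00}=b(v)b(w)F',\quad F_{11}=p\,b(r)b(w)F',\quad F_{01}=0.
\]
The first two braces vanish because $\beta_1+\alpha_1\gamma_1=1$. The last two
vanish because $a$ and $b$ have degree at most one. Finally $E'=F'=0$ by induction.
\end{proof}

By \eqref{special}, the lemma says that
\begin{align}
(1-zw)\,A\psi(w)&=-(1-yw)\,\psi(w)A+(1+t)P(w)B, \label{GA}\\
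(1-zw)\,B\psi(w)&=(1-yw)\,\psi(w)B, \label{GB}\\
(z-w)\,\tA\psi(w)&=(y-w)\,\psi(w)\tA+(1+t)zP(w)\tB, \label{DA}\\
(z-w)\,\tB\psi(w)&=-(y-w)\,\psi(w)\tB. \label{DB}
\end{align}
We now subtract from the field its mirror image, and put
\begin{equation}
\Psi(w)=b_0(w)P(w^{-1})\,\psi(w)-b_0(w^{-1})P(w)\,\psi(w^{-1}). \label{Psi}
\end{equation}
We also write
\begin{equation}
u(w)=w+w^{-1},\qquad
c(z,w)=z^{-1}(1+tzw)(1+tzw^{-1})=t\bigl(u(w)-u(-tz)\bigr). \label{c}
\end{equation}

\begin{proposition}\label{exchange}
We have $\bigl(u(z)-u(w)\bigr)\,\cB(z)\Psi(w)=c(z,w)\,\Psi(w)\cB(z)$.
\end{proposition}

\begin{proof}
Move $\psi(w)$ to the left, using \eqref{GA} and \eqref{DB} in the first line
below, and \eqref{GB} and \eqref{DA} in the second:
\begin{align*}
(z-w)(1-zw)\,\tB A\,\psi(w)&=(y-w)(1-yw)\,\psi(w)\tB A+(1+t)(z-w)P(w)\,\tB B,\\
(z-w)(1-zw)\,\tA B\,\psi(w)&=(y-w)(1-yw)\,\psi(w)\tA B+(1+t)z(1-yw)P(w)\,\tB B.
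\end{align*}
Add $K_0$ times the first line to $K_1$ times the second, and apply
\eqref{boundary}. Since $(z-w)(1-zw)=zw(u(w)-u(z))$ and
$(y-w)(1-yw)=-zw\,c(z,w)$, division by $zw$ gives
\[
\bigl(u(w)-u(z)\bigr)\cB(z)\psi(w)+c(z,w)\,\psi(w)\cB(z)
=(1+t)(z^{-1}+tz)\,b_0(w^{-1})P(w)\,\tB B.
\]
Multiply by $b_0(w)P(w^{-1})$. The right hand side becomes invariant under
$w\mapsto w^{-1}$, as are $u(w)$ and $c(z,w)$. Subtracting the same equation with
$w^{-1}$ in place of $w$ proves the claim.
\end{proof}

\subsection{One particle case}

\begin{proposition}\label{one}
We have
\[
\cB(z)|0^M\ket=\frac{z^{-1}+tz}{z-z^{-1}}\,\Psi(z)|0^M\ket,\qquad
\bra1^M|\cB(z)=t^{M-1}\,\frac{z^{-1}+tz}{y-y^{-1}}\,\bra1^M|\Psi(y).
\]
\end{proposition}

\begin{proof}
By \eqref{vacuum}, and by \eqref{DA} at $w=z^{-1}$,
\begin{align*}
\cB(z)|0^M\ket&=K_0P(z^{-1})\psi(z)|0^M\ket+K_1\tA\psi(z^{-1})|0^M\ket,\\
(z-z^{-1})\tA\psi(z^{-1})|0^M\ket
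&=\bigl[(1+t)zP(z^{-1})\psi(z)-(z^{-1}+tz)P(z)\psi(z^{-1})\bigr]|0^M\ket.
\end{align*}
The first formula follows, because $K_1=b_0(z^{-1})$ and \eqref{boundary} at
$w=z^{-1}$ reads $(z-z^{-1})K_0+(1+t)zK_1=(z^{-1}+tz)b_0(z)$.

By \eqref{vacuum}, and by \eqref{GA} at $w=y$,
\begin{align*}
\bra1^M|\cB(z)&=K_0\bra1^M|\psi(y)A+K_1t^{M-1}P(y)\bra1^M|\psi(y^{-1}),\\
(1-y^2)\bra1^M|\psi(y)A
&=t^{M-1}\bra1^M|\bigl[(1+t)P(y)\psi(y^{-1})-t(1+tz^2)P(y^{-1})\psi(y)\bigr].
\end{align*}
Here $K_0=-b_0(y)$, and \eqref{boundary} at $w=y$ reads
$(1+t)K_0+(1-y^2)K_1=-t(1+tz^2)b_0(y^{-1})$. Hence
$(1-y^2)\bra1^M|\cB(z)=t^M(1+tz^2)\bra1^M|\Psi(y)$. This is the second formula,
since $1-y^2=tz(y-y^{-1})$.
\end{proof}

\subsection{Generalized symplectic Schur functions}

Write $\{z\}=(z_1,\dots,z_N)$, $\oa=(\alpha_0,\dots,\alpha_M)$ and
$\og=(\gamma_0,\dots,\gamma_M)$. Since $(z^m-z^{-m})/(z-z^{-1})$ is a monic
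polynomial of degree $m-1$ in $u(z)$, the Vandermonde determinant gives
\begin{equation}
\Omega(\{z\}):=\det\bigl(z_k^{N-j+1}-z_k^{-N+j-1}\bigr)_{j,k=1}^N
=\prod_{j=1}^N(z_j-z_j^{-1})\prod_{j<k}\bigl(u(z_j)-u(z_k)\bigr). \label{weyl}
\end{equation}

\begin{definition}[\cite{MSW}]\label{defsp}
For $M-N\ge\lambda_1\ge\dots\ge\lambda_N\ge0$, the generalized symplectic Schur
function is
\[
sp_\lambda(\{z\}|\oa|\og)=
\frac{\det\bigl(g_{\lambda_j+N-j}(z_k)-g_{\lambda_j+N-j}(z_k^{-1})\bigr)_{j,k=1}^N}
{\Omega(\{z\})},
\]
where $g_\mu(w)=\prod_{j=0}^{\mu}b_j(w)\prod_{j=\mu+2}^Ma_j(w)\prod_{j=1}^Ma_j(w^{-1})$.
\end{definition}

\begin{theorem}\label{mainI}
Let $\lambda$ correspond to $x$ by \eqref{lambda}, and put
\[
D^{\rm I}(\{z\})=\prod_{j=1}^Nz_j^{j-1-N}(1+tz_j^2)
\prod_{1\le j<k\le N}(1+tz_jz_k)(1+tz_jz_k^{-1}).
\]
Then
\begin{align}
\Phi^{\rm I}_{M,N}(z_1,\dots,z_N|x)
&=D^{\rm I}(\{z\})\,sp_\lambda(\{z\}|\oa|\og), \label{I}\\
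\overline\Phi^{\rm I}_{M,N}(z_1,\dots,z_N|x)
&=t^{N(M-N)}D^{\rm I}(\{z\})\,sp_\lambda(\{tz\}|{-\oa}|{-\og}). \label{Idual}
\end{align}
\end{theorem}

\begin{proof}
Note that $D^{\rm I}(\{z\})=\prod_j(z_j^{-1}+tz_j)\prod_{j<k}c(z_j,z_k)$. By
\eqref{Psi}, the coefficient of $\psi_m$ in $\Psi(w)$ is
$g_{m-1}(w)-g_{m-1}(w^{-1})$. The $\psi_m$ anticommute and
$x_{N-j+1}-1=\lambda_j+N-j$, so
\begin{equation}
\frac{\Psi(w_N)\cdots\Psi(w_1)}{\Omega(\{w\})}
=\sum_{x_1<\dots<x_N}sp_\lambda(\{w\}|\oa|\og)\,\psi_{x_1}\cdots\psi_{x_N}.
\label{slater}
\end{equation}

For $j=N,N-1,\dots,1$ in turn, move $\cB(z_j)$ to the right through
$\Psi(z_N)\cdots\Psi(z_{j+1})$ by Proposition \ref{exchange}, and let it act on
$|0^M\ket$ by Proposition \ref{one}. The result is
\[
\cB(z_1)\cdots\cB(z_N)|0^M\ket
=\prod_{j=1}^N\frac{z_j^{-1}+tz_j}{z_j-z_j^{-1}}
\prod_{j<k}\frac{c(z_j,z_k)}{u(z_j)-u(z_k)}\;
\Psi(z_N)\cdots\Psi(z_1)|0^M\ket.
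\]
The scalar is $D^{\rm I}(\{z\})/\Omega(\{z\})$, and
$\psi_{x_1}\cdots\psi_{x_N}|0^M\ket=|x\ket$. Thus \eqref{slater} gives \eqref{I}.

For the dual wavefunction, put $y_j=-tz_j$. By \eqref{c}, Proposition
\ref{exchange} at $z=z_k$, $w=y_j$ can be written as
\[
\Psi(y_j)\cB(z_k)=\frac{c(z_j,z_k)}{t^2\bigl(u(y_j)-u(y_k)\bigr)}\,\cB(z_k)\Psi(y_j).
\]
For $k=1,\dots,N$ in turn, move $\cB(z_k)$ to the left through
$\Psi(y_{k-1})\cdots\Psi(y_1)$, and let it act on $\bra1^M|$. The power of $t$
collected is $N(M-1)-N(N-1)=N(M-N)$, so
\[
\bra1^M|\cB(z_1)\cdots\cB(z_N)
=t^{N(M-N)}\frac{D^{\rm I}(\{z\})}{\Omega(\{y\})}\,\bra1^M|\Psi(y_N)\cdots\Psi(y_1).
\]
In $\psi_{x_1}\cdots\psi_{x_N}|\overline x\ket$, the operator $\psi_{x_j}$ finds
$x_j-j$ particles on the sites before $x_j$. Hence
$\bra1^M|\psi_{x_1}\cdots\psi_{x_N}=(-1)^{|\lambda|}\bra\overline x|$, and
\eqref{slater} gives
\[
\overline\Phi^{\rm I}_{M,N}(z_1,\dots,z_N|x)
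=t^{N(M-N)}D^{\rm I}(\{z\})\,(-1)^{|\lambda|}sp_\lambda(\{-tz\}|\oa|\og).
\]
Changing the signs of $w$, $\oa$ and $\og$ together fixes each $a_j(w^{\pm1})$ and
negates each $b_j(w)$. It therefore multiplies $g_\mu(w)$ by $(-1)^{\mu+1}$, and
$sp_\lambda$ by $(-1)^{|\lambda|}$. This proves \eqref{Idual}.
\end{proof}

\section{Dual Cauchy formula for generalized symplectic Schur functions}

For completeness we recover the other type I results of \cite{MSW}. The domain
wall boundary partition function is
$Z^{\rm I}_M=\bra1^M|\cB(z_1)\cdots\cB(z_M)|0^M\ket$. Put
\[
C_M=\prod_{0\le j<k\le M}\bigl(1+\alpha_j(\gamma_k-\gamma_j)\bigr)
\prod_{1\le j<k\le M}(1-\gamma_j\gamma_k).
\]

\begin{corollary}\label{dw}
We have $Z^{\rm I}_M=C_M\,D^{\rm I}(z_1,\dots,z_M)$.
\end{corollary}

\begin{proof}
By \eqref{I}, we must show that $sp_\emptyset=C_M$ when $N=M$. Each
$f_m(w)=g_{m-1}(w)-g_{m-1}(w^{-1})$ is a linear combination of the $w^i-w^{-i}$
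with $1\le i\le M$. So $sp_\emptyset$ does not depend on $\{z\}$, and we may set
$z_k=\gamma_k$. As $a_k(\gamma_k^{-1})=0$, we have $f_m(\gamma_k)=0$ for $m<k$, and
\[
f_k(\gamma_k)=-\gamma_k^{-M}\prod_{j=0}^{k-1}\bigl(1+\alpha_j(\gamma_k-\gamma_j)\bigr)
\prod_{j=k+1}^M(\gamma_k-\gamma_j)\prod_{j=1}^M(1-\gamma_j\gamma_k).
\]
The numerator of $sp_\emptyset$ is thus $(-1)^{M(M-1)/2}\prod_kf_k(\gamma_k)$. By
\eqref{weyl}, the denominator is
\[
(-1)^{M(M+1)/2}\prod_{k=1}^M\gamma_k^{-M}\prod_{1\le j<k\le M}(\gamma_j-\gamma_k)
\prod_{1\le j\le k\le M}(1-\gamma_j\gamma_k).
\]
The quotient is $C_M$.
\end{proof}

\begin{corollary}\label{cauchy}
Let $M=m+n$, $\{\xi\}=(\xi_1,\dots,\xi_n)$ and $\{\eta\}=(\eta_1,\dots,\eta_m)$.
With $\hat\lambda_i=|\{j:\lambda_j\le m-i\}|$ for $1\le i\le m$,
\[
\sum_{\lambda\subseteq(m^n)}sp_\lambda(\{\xi\}|\oa|\og)\,
sp_{\hat\lambda}(\{\eta\}|{-\oa}|{-\og})
=C_M\prod_{i=1}^n\prod_{j=1}^m\eta_j^{-1}(1+\xi_i\eta_j)(1+\xi_i^{-1}\eta_j).
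\]
\end{corollary}

\begin{proof}
We follow \cite{BMN,MSW}. In $Z^{\rm I}_M$, put $z_j=\eta_j/t$ for $j\le m$ and
$z_{m+i}=\xi_i$, and insert $\sum_x|x\ket\bra x|$ after $\cB(z_m)$. If the
particles of $x$ correspond to $\lambda$, its holes correspond to $\hat\lambda$.
By Theorem \ref{mainI}, $Z^{\rm I}_M$ is the left hand side times
$t^{mn}D^{\rm I}(z_1,\dots,z_m)D^{\rm I}(\{\xi\})$. By Corollary \ref{dw}, it also
equals $C_MD^{\rm I}(z_1,\dots,z_m)D^{\rm I}(\{\xi\})\prod_{i,j}c(\eta_j/t,\xi_i)$.
Comparing the two gives the formula.
\end{proof}

\section{Type II wavefunctions and generalized Bump-Friedberg-Hoffstein Whittaker functions}

Write $s=\sqrt{-t}$, $\alpha=(\alpha_1,\dots,\alpha_M)$ and
$\gamma=(\gamma_1,\dots,\gamma_M)$.

\begin{definition}[\cite{MSW}]
The generalized Whittaker function $o^\pm_\lambda(\{z\}|\alpha|\gamma|t)$ is the
quotient in Definition \ref{defsp} with $g_\mu$ replaced by
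\[
h^\pm_\mu(w)=(w\pm s)\prod_{j=1}^{\mu}b_j(w)\prod_{j=\mu+2}^Ma_j(w)\prod_{j=1}^Ma_j(w^{-1}).
\]
\end{definition}

\begin{theorem}\label{mainII}
Let $\lambda$ correspond to $x$ by \eqref{lambda}, and put
\[
D^{\rm II}(\{z\})=\prod_{j=1}^Nz_j^{j-1/2-N}(1-sz_j)
\prod_{1\le j<k\le N}(1+tz_jz_k)(1+tz_jz_k^{-1}).
\]
Then
\begin{align*}
\Phi^{\rm II}_{M,N}(z_1,\dots,z_N|x)
&=D^{\rm II}(\{z\})\,o^+_\lambda(\{z\}|\alpha|\gamma|t),\\
\overline\Phi^{\rm II}_{M,N}(z_1,\dots,z_N|x)
&=t^{N(M-N)}D^{\rm II}(\{z\})\,o^-_\lambda(\{tz\}|{-\alpha}|{-\gamma}|t).
\end{align*}
\end{theorem}

\begin{proof}
Both sides of \eqref{I} and \eqref{Idual} are polynomials in $\alpha_0$ and
$\gamma_0$, so we may set $\alpha_0=s$, $\gamma_0=0$. Since $t=-s^2$,
\[
K^{\rm I}=\mathrm{diag}\bigl(-s^2z-s,\ z^{-1}+s\bigr)=z^{-1/2}(1+sz)\,K^{\rm II}.
\]
Hence each type I wavefunction, direct or dual, is
$\prod_jz_j^{-1/2}(1+sz_j)$ times the type II one. As $1+tz^2=(1+sz)(1-sz)$,
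$D^{\rm I}$ is the same factor times $D^{\rm II}$. Finally, $g_\mu$ becomes
$h^\pm_\mu$ when the zeroth parameters are $(\pm s,0)$. So
$sp_\lambda(\{z\}|\oa|\og)$ becomes $o^+_\lambda(\{z\}|\alpha|\gamma|t)$, and
$sp_\lambda(\{tz\}|{-\oa}|{-\og})$ becomes
$o^-_\lambda(\{tz\}|{-\alpha}|{-\gamma}|t)$.
\end{proof}

The first formula at $\alpha=\gamma=0$ is the correspondence conjectured in
\cite{BBCG}. The specialization $\alpha_0=s$, $\gamma_0=0$ applies equally to
section 5. It turns the factors of $C_M$ with $j=0$ into
$\prod_{k=1}^M(1+s\gamma_k)$. Corollary \ref{dw} then evaluates the type II domain
wall boundary partition function, with $D^{\rm II}$ in place of $D^{\rm I}$, and
Corollary \ref{cauchy} becomes the dual Cauchy formula for $o^+_\lambda$ and
$o^-_{\hat\lambda}$.

\section{Conclusion}

The four wavefunction formulas of Motegi-Sakai-Watanabe follow from the block
matrix computation of Lemma \ref{single} and the linear identity \eqref{boundary}.
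The determinants are produced by anticommutation, so they do not have to be
guessed, and their Weyl group symmetry is a consequence of the formulas rather
than a step in the proof. Since $\Psi(w)$ does not involve $t$, the proof of
\eqref{I} also allows a separate parameter $t_j$ in the $j$th double row. The only
change is that $D^{\rm I}$ becomes
\[
\prod_{j=1}^Nz_j^{j-1-N}(1+t_jz_j^2)\prod_{1\le j<k\le N}(1+t_jz_jz_k)(1+t_jz_jz_k^{-1}).
\]

\end{document}
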